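\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\CP}{\mathbb P}
\newcommand{\ql}{\mathbb Q_\ell}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}

\title{Cycle conjectures over finite fields via two exact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

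\begin{abstract}
Balkan and Schreieder proved that the Tate, Beilinson, and semi-simplicity conjectures over a finite field together amount to the vanishing of certain Galois invariants in the cohomology of the generic point of projective space.
We give a short proof of their theorem and of its effective versions, by taking the generalized Frobenius eigenspace for the eigenvalue $1$ in two localization sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a finite field with $q$ elements, choose an algebraic closure $\bar\F$, and put $G=\Gal(\bar\F/\F)$.
We write $\bar X=X\times_\F\bar\F$, and $\ell$ stands for a fixed prime that does not divide $q$.

\subsection{Cycle conjectures}
For a smooth projective variety $X$ over $\F$, consider the cycle class maps
$$
\CH^i(X)_{\ql}\longrightarrow H^{2i}(\bar X,\ql(i))^G .
$$
Their surjectivity is the Tate conjecture, see \cite{tate}.
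In the terminology of \cite{BS}, their injectivity is the Beilinson conjecture.
The semi-simplicity conjecture of Grothendieck and Serre asks that Frobenius be diagonalizable over $\bar\Q_\ell$ on each of the groups $H^m(\bar X,\ql(j))$.

\subsection{Birational invariants}
For any variety $X$ over $\F$, put
$$
H^m(F_0\bar X,\ql(j)):=\varinjlim_{V} H^m(V,\ql(j)),
$$
where $V$ ranges over the dense open subsets of $\bar X$.
Each $V$ contains the intersection of its finitely many Galois conjugates, so those $V$ that are defined over $\F$ are cofinal.
The limit is therefore a representation of $G$, and it depends only on the extension $\F(X)/\F$.

\subsection{Main results}
We give a simple proof of the following result \cite[Theorem 1.1]{BS}.

\begin{theorem}[Balkan--Schreieder]\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item every smooth projective variety over $\F$ satisfies the Tate, Beilinson, and semi-simplicity conjectures;
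\item $H^{2i}(F_0\CP^n_{\bar\F},\ql(i+1))^G=0$ for all $i,n\geq 2$.
\end{enumerate}
\end{theorem}

Its companion \cite[Theorem 1.2]{BS} is obtained along the way.

\begin{theorem}[Balkan--Schreieder]\label{thm:tate}
The following are equivalent:
\begin{enumerate}
\item every smooth projective variety over $\F$ satisfies the Tate and semi-simplicity conjectures;
\item $H^{2i-1}(F_0\CP^n_{\bar\F},\ql(i))^G=0$ for all $i,n\geq 2$.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier work}
The proof in \cite{BS}, which is the only one we know of, starts from Schreieder's description of the kernel of the cycle class map by refined unramified cohomology \cite{Sch}.
It compares refined unramified cohomology over $\F$ and over $\bar\F$, and then descends to the generic point one codimension at a time.
Invariant classes have to be lifted at each step, which requires semi-simplicity results for open and singular varieties.
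Finally, the passage to $\CP^n$ assumes the conjectures in lower dimensions and so becomes part of a further induction.

Three changes make these steps unnecessary.
\begin{itemize}
\item We replace $V^G$ by the generalized eigenspace $V_{(1)}$ of Frobenius for the eigenvalue $1$.
The two spaces vanish simultaneously, but $V\mapsto V_{(1)}$ is exact, so no lifting problem arises.
\item We fix the dimension of the cycles and use induction on the dimension of the ambient scheme, which may be singular.
One localization sequence then computes both the kernel and the cokernel of the cycle class map at the generic point (Proposition \ref{prop:key}).
\item We pass to $\CP^n$ by the residue sequence of the affine line (Lemma \ref{lem:residue}).
This step is unconditional and works in every degree and twist.
\end{itemize}
Beyond the basic formalism of $\ell$-adic cohomology and standard facts on Picard groups, we use only Deligne's bounds on weights and de Jong's alterations.
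Both also enter the original proof.
No result of \cite{BS} or \cite{Sch} is used.

The individual tools are classical.
The role of the generalized eigenspace in the Tate conjecture is explained in \cite[\S 8]{milne} and \cite[\S 2]{tate}.
Extending cycle conjectures to singular varieties by Borel--Moore homology and weights is Jannsen's idea \cite[\S\S 7, 12]{jannsen}; for the use of alterations in this subject, see \cite{geisser,kahn}.
The link between homologically trivial cycles and the cohomology of open subsets in degree $2i-1$ goes back to \cite[\S 9]{jannsen}, and de Jeu and Lewis \cite{dJL} study it at the generic point in Hodge theory.
Our Theorem \ref{thm:generic} plays the role of \cite[Theorem 6.1]{BS}, and the idea of reaching $\CP^n$ through hypersurfaces is taken from \cite[\S 7]{BS}.
The residue sequence is the $\ell$-adic form of the sequences of Faddeev and Milnor, see \cite[Theorem 2.3]{milnor}; a motivic version is in \cite[\S 4.2]{deglise}.

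\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the standard facts that we need.
Section \ref{sec:generic} translates the conjectures into vanishing statements for all function fields, and Section \ref{sec:Pn} reduces these to projective space, which finishes the proof.
Section \ref{sec:effective} is a supplement, in which we recover the results of \cite{BS} in bounded dimension.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Schemes over $\F$ are taken to be reduced and quasi-projective, and closed subsets carry their reduced structure.
Varieties are integral, but need not be geometrically integral.
A function field is a finitely generated extension $K$ of $\F$.
If $K=\F(X)$, we abbreviate
$$
\bar H^m(K,j):=H^m(F_0\bar X,\ql(j)).
$$
This group is zero for $m>2\trdeg K$.

\subsection{Galois actions}
All representations of $G$ below are unions of finite-dimensional continuous $\ql$-representations.
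Let $\phi\in G$ be the geometric Frobenius.
It generates $G$ topologically, so
$$
V^G=\ker(\phi-1)\ \subset\ V_{(1)}:=\bigcup_{N\geq 1}\ker\big((\phi-1)^N\big).
$$
We call $V$ \emph{$1$-semi-simple} if $V^G=V_{(1)}$.

\begin{lemma}\label{lem:exact}
The functor $V\mapsto V_{(1)}$ is exact and commutes with direct sums and direct limits.
Moreover, $V_{(1)}=0$ if and only if $V^G=0$.
\end{lemma}

\begin{proof}
The space $V$ is a torsion module over the polynomial ring $\ql[\phi]$, and $V_{(1)}$ is its localization at the maximal ideal $(\phi-1)$.
This gives the first claim.
The second holds because a locally nilpotent operator on a nonzero space has nonzero kernel.
\end{proof}

\subsection{Borel--Moore homology}
For a scheme $X$, put $H_m(\bar X,r):=H^m_c(\bar X,\ql(r))^\vee$.
These are finite-dimensional representations of $G$ with the following properties; see \cite{laumon} and \cite[\S 6]{jannsen} for the first three.
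\begin{itemize}
\item[(H1)] They are covariant for proper maps and contravariant for open immersions.
For $Z\subset X$ closed, there is a long exact sequence
$$
\cdots\to H_m(\bar Z,r)\to H_m(\bar X,r)\to H_m(\bar X\setminus\bar Z,r)\xrightarrow{\partial}H_{m-1}(\bar Z,r)\to\cdots .
$$
It is compatible with enlarging $Z$, with restriction to open subsets of $X$, and with proper pushforward along $f:(Y,f^{-1}Z)\to(X,Z)$.
\item[(H2)] If $X$ is smooth of pure dimension $d$, then $H_m(\bar X,r)\simeq H^{2d-m}(\bar X,\ql(d-r))$, compatibly with restriction to open subsets.
\item[(H3)] There is a cycle class map $\CH_r(X)_{\ql}\to H_{2r}(\bar X,r)^G$.
It commutes with proper pushforward and is the usual one in the situation of (H2).
If $\dim X\leq r$, then the classes of the $r$-dimensional components of $\bar X$ form a basis of $H_{2r}(\bar X,r)$, which is permuted by $G$.
\item[(H4)] If $f$ is finite, flat and surjective, then $f_*$ is surjective.
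Indeed, its dual $f^*$, followed by the trace, is multiplication by the degree \cite[XVII, 6.2.3]{SGA4}.
\item[(H5)] The eigenvalues of $\phi$ on $H^m_c(\bar X,\ql)$ are algebraic numbers whose complex absolute values are at most $q^{m/2}$, with equality if $X$ is smooth and projective; see \cite[Corollaire 3.3.4]{weil2} and \cite[Th\'eor\`eme 1.6]{weil1}.
\end{itemize}

Fix an integer $r\geq0$, the dimension of the cycles under consideration.
Omitting $r$ from the notation, we set
$$
h_a(X):=H_{2r+a}(\bar X,r)_{(1)}.
$$
By Lemma \ref{lem:exact}, these groups inherit (H1) and (H4).
The group $h_a(X)$ is nonzero only if $q^r$ is an eigenvalue of $\phi$ on $H_c^{2r+a}(\bar X,\ql)$, so (H5) gives
\begin{equation}\label{eq:weights}
h_{-1}(X)=0\ \text{ for all $X$},\qquad h_1(X)=0\ \text{ for $X$ smooth and projective}.
\end{equation}
From now on, $\cl_X$ denotes the cycle class map \emph{with target $h_0(X)$}:
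$$
\cl_X:\CH_r(X)_{\ql}\longrightarrow h_0(X).
$$
If $\dim X\leq r$, then $\phi$ acts with finite order on $H_{2r}(\bar X,r)$, and so the orbit sums of the basis in (H3) form a basis of $h_0(X)$.
These sums are the classes of the $r$-dimensional components of $X$.
Thus
\begin{equation}\label{eq:small}
\cl_X\text{ is bijective if }\dim X\leq r .
\end{equation}

\subsection{Generic points and alterations}\label{subsec:generic}
Let $X$ be a scheme of dimension $d$, and let $K_1,\dots,K_s$ be the function fields of its $d$-dimensional components.
Let $Z$ range over the closed subsets of $X$ of dimension $<d$.
As $\F$ is perfect, $X\setminus Z$ is smooth of pure dimension $d$ for large $Z$.
Hence (H2) gives
\begin{equation}\label{eq:F0}
h_a(F_0X):=\varinjlim_Z h_a(X\setminus Z)\simeq\bigoplus_{\nu=1}^s\bar H^{2i-a}(K_\nu,i)_{(1)},\qquad\text{where } i=d-r.
\end{equation}

By \cite[Theorem 4.1]{deJong}, every projective variety over $\F$ is the image of a smooth projective variety of the same dimension.
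If $X$ is projective, we apply this to each $d$-dimensional component and take the disjoint union.
We call the resulting map $f:Y\to X$ a \emph{smooth alteration} of $X$.
The sets $f^{-1}Z$ are cofinal among the closed subsets of $Y$ of dimension $<d$, and $f$ is finite, flat and surjective over $X\setminus Z$ for large $Z$.
By (H4),
\begin{equation}\label{eq:alteration}
f_*:h_a(F_0Y)\longrightarrow h_a(F_0X)\ \text{ is surjective}.
\end{equation}

\subsection{Cycle conjectures}\label{subsec:conj}
Let $X$ be a smooth projective variety, and put $i=\dim X-r$ and $V=H^{2i}(\bar X,\ql(i))$.
The Beilinson conjecture in codimension $i$ says that $\cl_X$ is injective.
Since
$$
\im(\cl_X)\subset V^G\subset V_{(1)}=h_0(X),
$$
the map $\cl_X$ is surjective exactly when the Tate conjecture holds in codimension $i$ and $V$ is $1$-semi-simple.
The last condition is called the $1$-semi-simplicity conjecture in codimension $i$.

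We need two well-known lemmas. The argument for the first is Milne's \cite[Remark 8.6]{milne}.

\begin{lemma}\label{lem:ss}
The Tate and semi-simplicity conjectures hold for all smooth projective varieties if and only if $\cl_X$ is surjective for all smooth projective varieties $X$ and all $r$.
\end{lemma}

\begin{proof}
It remains to see that $1$-semi-simplicity for the components of $X\times X$ implies that $\phi$ is diagonalizable on $W=H^m(\bar X,\bar\Q_\ell(j))$.
By Poincar\'e duality and the K\"unneth formula, $W\otimes W^\vee$ embeds into $H^{2d}(\bar X\times\bar X,\bar\Q_\ell(d))$, where $d=\dim X$.
Let $v\in W$ be a generalized eigenvector with eigenvalue $\lambda$, and choose an eigenvector $0\neq w\in W^\vee$ with eigenvalue $\lambda^{-1}$.
A power of $\phi-1$ kills $v\otimes w$, so $\phi$ fixes $v\otimes w$.
Hence $\phi v=\lambda v$.
\end{proof}

\begin{lemma}\label{lem:divisors}
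If $X$ is smooth and projective of pure dimension $r+1$, then $\cl_X$ is injective.
\end{lemma}

\begin{proof}
The kernel of $\Pic(X)\to\Pic(\bar X)$ is torsion by a norm argument.
The group $\Pic^0(\bar X)$ is torsion, as it consists of the $\bar\F$-points of a group scheme of finite type over $\F$.
So $\Pic(X)\otimes\ql$ injects into $\NS(\bar X)\otimes\ql$.
The latter injects into $H^2(\bar X,\ql(1))$ by the Kummer sequence and the finite generation of $\NS(\bar X)$.
\end{proof}

\section{Cycles and the cohomology of the generic point}\label{sec:generic}

We keep $r\geq 0$ fixed.
In this section we show that the surjectivity and the injectivity of the cycle class maps are detected at generic points.

\begin{theorem}\label{thm:generic}
Let $n$ be an integer.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $\cl_X$ is surjective for all smooth projective varieties $X$ of dimension $\leq n$;
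\item $h_0(F_0X)=0$ for all varieties $X$ with $r+1\leq\dim X\leq n$;
\item $\cl_X$ is surjective for all projective schemes $X$ of dimension $\leq n$.
\end{enumerate}
\item If the conditions in {\rm(1)} hold for $n-1$, then the following are equivalent:
\begin{enumerate}
\item $\cl_X$ is injective for all smooth projective varieties $X$ of dimension $\leq n$;
\item $h_1(F_0X)=0$ for all varieties $X$ with $r+2\leq\dim X\leq n$;
\item $\cl_X$ is injective for all projective schemes $X$ of dimension $\leq n$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{The first exact sequence}

\begin{proposition}\label{prop:key}
Let $X$ be a projective scheme of dimension $d>r$, and let $Z$ range over its closed subsets of dimension $<d$.
\begin{enumerate}
\item If all $\cl_Z$ are surjective, then $\coker(\cl_X)\simeq h_0(F_0X)$.
\item If all $\cl_Z$ are bijective, then there is a surjection
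$$
\delta_X:h_1(F_0X)\longrightarrow\ker(\cl_X).
$$
It is an isomorphism if $X$ is smooth and $d\geq r+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the direct limit over $Z$ of the sequences (H1).
Since $h_{-1}(Z)=0$ by \eqref{eq:weights}, we get the exact sequence
$$
h_1(X)\longrightarrow h_1(F_0X)\xrightarrow{\ \partial\ }\varinjlim_Z h_0(Z)\xrightarrow{\ \iota\ }h_0(X)\longrightarrow h_0(F_0X)\longrightarrow0 .
$$
The cycle class maps and the pushforward of cycles give maps
$$
\varinjlim_Z h_0(Z)\xleftarrow{\ \gamma\ }\varinjlim_Z\CH_r(Z)_{\ql}\xrightarrow{\ \pi\ }\CH_r(X)_{\ql}
\qquad\text{with}\qquad \iota\circ\gamma=\cl_X\circ\,\pi .
$$
The map $\pi$ is surjective because $d>r$.
It is bijective if $d\geq r+2$, because a rational equivalence between $r$-cycles takes place on a closed subset of dimension at most $r+1$.

In case (1), $\gamma$ is surjective.
Hence $\im(\cl_X)=\im(\iota)$, which proves the claim.
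In case (2), $\gamma$ is bijective.
Hence $\ker(\cl_X)=\pi\gamma^{-1}(\ker\iota)$ is the image of
$$
\delta_X:=\pi\circ\gamma^{-1}\circ\partial .
$$
If $X$ is smooth, then $\partial$ is injective by \eqref{eq:weights}.
If moreover $d\geq r+2$, then $\delta_X$ is injective as well.
\end{proof}

\begin{corollary}\label{cor:divisors}
The map $\cl_X$ is injective for every projective scheme $X$ of dimension $r+1$.
\end{corollary}

\begin{proof}
Let $f:Y\to X$ be a smooth alteration.
By \eqref{eq:small}, Proposition \ref{prop:key}(2) applies to $X$ and to $Y$.
The maps $\partial$, $\gamma$ and $\pi$ commute with $f_*$, so $\delta_X\circ f_*=f_*\circ\delta_Y$.
Now $\delta_Y=0$ by Lemma \ref{lem:divisors}, and so $\delta_X=0$ by \eqref{eq:alteration}.
Therefore $\ker(\cl_X)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The same induction on $n$ proves first (1) and then (2).
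For $n\leq r$, all conditions hold by \eqref{eq:small}.
In part (2) they also hold for $n=r+1$, by Corollary \ref{cor:divisors}.
So let $n\geq r+1$ in part (1), and $n\geq r+2$ in part (2).

Each of (a), (b), (c) contains the same condition for $n-1$.
By induction, we may thus assume that all three hold for $n-1$, and only dimension $n$ has to be considered.
For projective $Z$ of dimension $<n$, the map $\cl_Z$ is then surjective in part (1) and bijective in part (2).
So the corresponding part of Proposition \ref{prop:key} applies to every projective scheme of dimension $n$.

If (a) holds, the proposition gives the vanishing in (b) for smooth projective varieties.
It follows for all projective varieties by \eqref{eq:alteration}, and for all varieties by birational invariance.
If (b) holds, the same vanishing holds for all schemes of dimension $n$ by \eqref{eq:F0}, and the proposition gives (c).
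Finally, (a) is a special case of (c).
\end{proof}

\section{Reduction to projective space}\label{sec:Pn}

The next statement compares projective space with arbitrary function fields. It does not depend on any conjecture.

\begin{theorem}\label{thm:Pn}
For integers $m,n\geq0$ and $j$, the following are equivalent:
\begin{enumerate}
\item $H^{m+1}(F_0\CP^{n+1}_{\bar\F},\ql(j+1))^G=0$;
\item $\bar H^m(K,j)^G=0$ for all function fields $K$ with $\trdeg K\leq n$.
\end{enumerate}
They imply that $\bar H^{m-1}(K,j-1)^G=0$ for all function fields $K$ with $\trdeg K\leq n-1$.
\end{theorem}

\subsection{The second exact sequence}

\begin{lemma}\label{lem:residue}
For every function field $K$ and all $m,j$, there is an exact sequence of representations of $G$
$$
0\longrightarrow\bar H^{m+1}(K,j+1)\longrightarrow\bar H^{m+1}(K(t),j+1)\longrightarrow\bigoplus_x\bar H^m(\kappa(x),j)\longrightarrow0,
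$$
where $x$ ranges over the closed points of $\A^1_K$.
\end{lemma}

\begin{proof}
Let $U$ be a smooth variety with function field $K$, and put $d=\dim U$.
Let $S$ be a finite set of closed points of $\A^1_K$, with closure $Z\subset U\times\A^1$, and put $W=(U\times\A^1)\setminus Z$.
We take the direct limit of the sequences (H1) for $Z\subset U\times\A^1$, as $U$ shrinks and $S$ grows.
Using (H2), the three terms are identified as follows.
\begin{itemize}
\item The schemes $U\times\A^1$ contribute $\bar H^{m+1}(K,j+1)$, by homotopy invariance.
\item The schemes $W$ contribute $\bar H^{m+1}(K(t),j+1)$.
Indeed, an irreducible closed subset of $U\times\A^1$ of dimension $\leq d$ is either the closure of a closed point of $\A^1_K$, or it disappears when $U$ shrinks.
\item The schemes $Z$ contribute $\bigoplus_x\bar H^m(\kappa(x),j)$.
Indeed, $Z$ has pure dimension $d$, its generic points are the points of $S$, and each closed subset of smaller dimension disappears when $U$ shrinks.
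\end{itemize}
We obtain a long exact sequence, and it remains to show that the pullback from $K$ to $K(t)$ is injective in every degree.

Let $\alpha$ be a cohomology class on $\bar U$ whose pullback to $\bar W$ is zero.
Since $\dim Z\leq d$ and $\bar\F$ is infinite, there is $c\in\bar\F$ such that $\bar Z$ contains no component of $\bar U\times\{c\}$.
Then $u\mapsto(u,c)$ is a section of $\bar W\to\bar U$ over a dense open subset of $\bar U$.
So $\alpha$ vanishes on that subset, and hence in the limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Pn}}

\begin{proof}[Proof of Theorem \ref{thm:Pn}]
By Lemma \ref{lem:exact}, we may replace $(-)^G$ by the exact functor $(-)_{(1)}$.
Put $K_e=\F(t_1,\dots,t_e)$.
By Lemma \ref{lem:residue}, the cohomology group in (1) has a filtration
$$
0=\bar H^{m+1}(K_0,j+1)\subset\bar H^{m+1}(K_1,j+1)\subset\dots\subset\bar H^{m+1}(K_{n+1},j+1),
$$
whose graded pieces are the sums $\bigoplus_x\bar H^m(\kappa(x),j)$ over the closed points $x$ of $\A^1_{K_e}$, for $0\leq e\leq n$.
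These fields $\kappa(x)$ have transcendence degree $e$.
Conversely, since $\F$ is perfect, every function field of transcendence degree $e$ is a finite separable extension of $K_e$, and so it is of the form $\kappa(x)$ by the primitive element theorem.
This proves the equivalence.

For the last assertion, Lemma \ref{lem:residue} with $x=0$ shows that $\bar H^{m-1}(K,j-1)$ is a quotient of $\bar H^m(K(t),j)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:tate}}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:tate}]
Consider the statements
\begin{align}
\bar H^{2i}(K,i)^G&=0\quad\text{for all function fields $K$ and all $i\geq1$},\label{eq:V0}\\
\bar H^{2i-1}(K,i)^G&=0\quad\text{for all function fields $K$ and all $i\geq2$}.\label{eq:V1}
\end{align}
Both groups vanish for degree reasons if $i>\trdeg K$; otherwise put $r=\trdeg K-i$.
By \eqref{eq:F0} and Lemma \ref{lem:exact}, the two statements are then conditions (1b) and (2b) of Theorem \ref{thm:generic}, respectively, taken for all $r$ and $n$.

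By Theorem \ref{thm:generic}(1) and Lemma \ref{lem:ss}, the Tate and semi-simplicity conjectures together are equivalent to \eqref{eq:V0}.
By Theorem \ref{thm:Pn}, so is the vanishing in Theorem \ref{thm:tate}.
This proves Theorem \ref{thm:tate}.

If \eqref{eq:V0} holds, then the Beilinson conjecture is equivalent to \eqref{eq:V1}, by Theorem \ref{thm:generic}(2).
The three conjectures together are therefore equivalent to the conjunction of \eqref{eq:V0} and \eqref{eq:V1}.
By Theorem \ref{thm:Pn}, statement \eqref{eq:V1} implies \eqref{eq:V0} and is equivalent to the vanishing in Theorem \ref{thm:main}.
This proves Theorem \ref{thm:main}.
\end{proof}

\section{Effective versions}\label{sec:effective}

Keeping track of dimensions in the last proof gives \cite[Theorem 7.1]{BS}.
That result is phrased for varieties of dimension exactly $d$ or $d-1$, which makes no difference, as one sees by taking products with projective spaces.

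\begin{corollary}\label{cor:effective}
Let $c,d\geq1$.
Write $\mathbf T(c,d)$ for the Tate and $1$-semi-simplicity conjectures, and $\mathbf B(c,d)$ for the Beilinson conjecture, in codimension $\leq c$ on all smooth projective varieties of dimension $\leq d$.
\begin{enumerate}
\item $\mathbf T(c,d)$ holds if and only if $H^{2i+1}(F_0\CP^{d+1}_{\bar\F},\ql(i+1))^G=0$ for $1\leq i\leq c$.
\item $\mathbf T(c-1,d-1)$ and $\mathbf B(c,d)$ hold if and only if $H^{2i}(F_0\CP^{d+1}_{\bar\F},\ql(i+1))^G=0$ for $2\leq i\leq c$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem \ref{thm:generic} for each $r\geq 0$, with $n=\min(d,r+c)$.
Its first part shows that $\mathbf T(c,d)$ is equivalent to $\bar H^{2i}(K,i)^G=0$ for $1\leq i\leq c$ and $\trdeg K\leq d$.
Theorem \ref{thm:Pn} now gives (1).

The hypothesis of its second part, for all $r$, is $\mathbf T(c-1,d-1)$.
Under this hypothesis, $\mathbf B(c,d)$ is equivalent to $\bar H^{2i-1}(K,i)^G=0$ for $2\leq i\leq c$ and $\trdeg K\leq d$.
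By Theorem \ref{thm:Pn}, this condition is equivalent to the vanishing in (2).
It also implies $\bar H^{2i}(K,i)^G=0$ for $1\leq i\leq c-1$ and $\trdeg K\leq d-1$, and hence $\mathbf T(c-1,d-1)$.
This gives (2).
\end{proof}

We also recover \cite[Corollary 1.3]{BS}.

\begin{corollary}\label{cor:half}
Suppose that every smooth projective variety of dimension $d\leq n$ satisfies the Tate, Beilinson, and $1$-semi-simplicity conjectures in codimension $\leq\lceil d/2\rceil$.
Then these varieties satisfy the three conjectures in every codimension.
\end{corollary}

\begin{proof}
Fix $r$.
We show by induction on $d\leq n$ that $\cl_X$ is bijective for every smooth projective variety $X$ of dimension $d$.
We may assume that $i=d-r>\lceil d/2\rceil$, so that $2i-1>d$.
An affine scheme of finite type and dimension $d$ over $\bar\F$ has no cohomology above degree $d$, by Artin's vanishing theorem \cite[XIV, 3.2]{SGA4}.
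Hence $h_0(F_0X)=h_1(F_0X)=0$ by \eqref{eq:F0}.
By induction and Theorem \ref{thm:generic}, $\cl_Z$ is bijective for all projective $Z$ of dimension $<d$.
Proposition \ref{prop:key} now shows that $\cl_X$ is bijective.
\end{proof}

\end{document}
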